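\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\begin{center}
THE CAMASSA-HOLM APPROXIMATION FOR ARBITRARY BOUNDED LONG WAVES UP TO THE OPTIMAL TIME, AND A COMPARISON PRINCIPLE FOR THE KORTEWEG-DE VRIES EQUATION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Camassa-Holm equation approximates the right-going solutions of the improved Boussinesq equation, and of a class of nonlocal wave equations, uniformly on the line for times almost of order $\delta\epsilon^{-5/2}$. Here $\epsilon$ and $\delta$ measure nonlinearity and dispersion, and $\delta^2\le\epsilon$. The initial profile is any function with bounded derivatives: no decay, periodicity or spectral condition is imposed. In the Camassa-Holm regime $\epsilon=\delta$ the approximation thus survives the gradient catastrophe and follows the individual oscillations of the dispersive shock. The error bound is linear in time, and it is optimal up to an arbitrarily small power of $\epsilon$. The main tool is a comparison principle for the Korteweg-de Vries equation: pointwise ordered initial data have ordered primitives at all later times. The same results hold for the Benjamin-Bona-Mahony and Korteweg-de Vries approximations.
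\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the improved Boussinesq (IB) equation
\begin{equation}\label{ib}
u_{tt}-u_{xx}-\delta^2u_{xxtt}-\epsilon(u^2)_{xx}=0,
\end{equation}
the nonlocal wave equation
\begin{equation}\label{nw}
u_{tt}=\beta_\delta*(u+\epsilon u^2)_{xx},\qquad \beta_\delta(x)=\delta^{-1}\beta(x/\delta),
\end{equation}
and the approximation of their right-going solutions by the Camassa-Holm (CH) equation, in the form used in \cite{eee}:
\begin{equation}\label{ch}
w_t+w_x+\epsilon ww_x-\tfrac34\delta^2w_{xxx}-\tfrac54\delta^2w_{xxt}-\tfrac34\epsilon\delta^2(2w_xw_{xx}+ww_{xxx})=0.
\end{equation}
The kernel $\beta(X)=\frac12e^{-|X|}$ gives \eqref{ib}. Let the initial profile be any function whose derivatives of all orders are bounded, and let $\gamma>0$. We show that, for $\delta^2\le\epsilon$ and $\epsilon$ small, both solutions exist and satisfy
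\begin{equation}\label{main}
\|u(t)-w(t)\|_{L^\infty}\le\epsilon^{-\gamma}\Big(\epsilon+\frac{\epsilon^{5/2}}{\delta}\,t\Big)
\quad\text{for}\quad 0\le t\le\delta\epsilon^{-5/2+2\gamma}.
\end{equation}
The precise statement is Theorem \ref{thm:main}.

Erbay, Erbay and Erkip \cite{eee} proved an error bound $C(\epsilon^2+\delta^4)t$ for data in Sobolev spaces, $\epsilon\le\delta$ and $t\le T/\epsilon$. Their work follows that of Constantin and Lannes \cite{cl} on water waves. In both papers $T$ is determined by the data, and for $\epsilon=\delta$ the estimate ends before the Burgers equation would form a shock. In the Korteweg-de Vries (KdV) regime $\epsilon=\delta^2$ one may take any fixed $T$; see \cite{schneider,bcl}, and \cite{hg} for rough data. Logarithmically longer intervals were obtained for lattices and for the good Boussinesq equation in \cite{kp,hj1,hj2}. Kodama's normal form \cite{kodama} shows that the first correction to the KdV equation is still integrable, and it has been carried out for lattices and water waves in \cite{gpr,bambusi}. As the survey \cite{bcm} points out, this has improved the residual but not the time of validity. The obstacle is the exponential growth allowed by Gronwall's inequality.

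It is natural to ask how long these models are really valid, and whether they describe what happens after a wave has steepened. Estimate \eqref{main} answers both questions. For $\epsilon=\delta^2$ it extends the time scale from $\epsilon^{-1}$ to almost $\epsilon^{-2}$, and we show that its rate is attained. For $\epsilon=\delta$ it covers $t\le T/\epsilon$ for every $T$, and continues almost to $\epsilon^{-3/2}$. It applies equally to localized, step-like, periodic, quasi-periodic and disordered profiles.

The exponential growth is removed by an order property of the KdV equation $q_t=-q_{xxx}+6qq_x$. For two Schwartz solutions,
\begin{equation}\label{order}
q(\cdot,0)\le\bar q(\cdot,0)\quad\Longrightarrow\quad
\int_x^\infty q(y,t)\,dy\le\int_x^\infty\bar q(y,t)\,dy\quad\text{for all }x\in\R,\ t\ge0.
\end{equation}
We are not aware of an earlier statement of this fact. We prove it by writing the Green's operator of the linearized equation as the square of a positivity preserving operator built from the Lax pair. Galilean invariance then provides barriers which grow only linearly in time.

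The other ingredients adapt known ideas: Kato's exponential weights \cite{kato}, the trace formulas of \cite{zf,ghs,gs}, approximation by a commuting flow as in Killip and Vi\c{s}an \cite{kv}, Kodama's transformation, and modified energies as in \cite{hitw}. Global well-posedness of the KdV equation for smooth non-decaying data is the subject of the recent preprint \cite{nondec}, which we do not use. No integrability of \eqref{nw} or \eqref{ch} is needed.

The paper is organized as follows. Section \ref{sec2} contains uniform bounds and a finite propagation estimate for the KdV equation. In Section \ref{sec3} we prove the comparison principle and the stability estimates that follow from it. In Section \ref{sec4} we reduce \eqref{nw} and \eqref{ch} to the KdV equation with a small residual term, assuming a priori bounds. Section \ref{sec5} gives the estimates needed to propagate these bounds, and Section \ref{sec6} completes the proof of the main theorem. Section \ref{sec7} treats the Benjamin-Bona-Mahony (BBM) and KdV approximations and the optimality of the result.

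All solutions are real-valued. We write $\partial$ for the $x$-derivative, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$, and $\mathcal S$ for the Schwartz space. Our estimates involve a small parameter $h$. The relation $d\preceq d'$ means that, for every $\kappa>0$, we have $d\le h^{-\kappa}d'$ once $h$ is below a threshold. We write $f=\cO(d)$ if $\|\partial^jf\|_{L^\infty}\preceq d$ for every $j\ge0$, uniformly in time. Thresholds depend only on fixed parameters and on the thresholds in the hypotheses. The symbols $O$ and $\lesssim$ have their usual meaning.

The following consequence of interpolation is used repeatedly. Suppose that $f=\cO(h^{-C})$ and $d\ge h^C$ for some fixed $C$. If $f$ has size $\preceq d$ on a unit interval, in $L^\infty$, $L^2$ or a negative Sobolev norm, then $f=\cO(d)$ on its middle half.

\section{Uniform Estimates for the Solutions of the KdV Equation}\label{sec2}

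We first recall some classical facts. The KdV equation has conserved integrals
\[
I_n(q)=\int\big(\tfrac12(\partial^nq)^2+\cdots\big)\,dx,\qquad n\ge0,
\]
where an omitted monomial of degree $l\ge3$ contains $2n-2(l-2)$ derivatives. Put $N_n=\partial\nabla I_n$, so that
\[
N_1(q)=-q_{xxx}+6qq_x,\qquad N_2(q)=\partial^5q-10qq_{xxx}-20q_xq_{xx}+30q^2q_x.
\]
The equations $q_t=N_n(q)$ define global commuting flows on $\mathcal S$. They preserve every $I_m$, the eigenvalues $-k_j^2$ of $L=-\partial^2+q$, and the modulus of its reflection coefficient $\rho(k)$; see \cite{lax,zf,kkl}. We denote the KdV flow by $\Phi_t$.

We use two trace formulas. By \cite{zf}, there are positive constants $C_n,C_n'$ with
\begin{equation}\label{zf}
I_n(q)=C_n\int_0^\infty k^{2n+2}\big|\log(1-|\rho|^2)\big|\,dk+(-1)^nC_n'\sum_jk_j^{2n+3}.
\end{equation}
By \cite{ghs,gs}, $q(x)=E_0+\int_{E_0}^\infty(1-2\xi(x,E))\,dE$, where $E_0=\inf\operatorname{spec}L$, $0\le\xi\le1$ and $|1-2\xi(x,k^2)|\le|\rho(k)|$. Hence
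\begin{equation}\label{xi}
\|q\|_{L^\infty}\le2|E_0|+2\int_0^\infty k|\rho(k)|\,dk.
\end{equation}

We call a function $q_0\in\mathcal S$, depending on $h$, \emph{tame} if $q_0=\cO(1)$ and $\|q_0\|_{H^j}\preceq h^{-C}$ for all $j$, with $C$ independent of $j$.

\begin{lemma}\label{lem:tame}
The images of a tame function under compositions of the above flows are tame, uniformly in the flow times.
\end{lemma}

\begin{proof}
We have $|I_n(q_0)|\preceq h^{-2C}$ and $k_j^2\le|E_0|\le\|q_0\|_{L^\infty}\preceq1$. Formula \eqref{zf} with $n=0$ gives $\sum k_j^3\preceq h^{-2C}$. For general $n$ it then gives $\int k^{2n+2}|\rho|^2\,dk\preceq h^{-2C}$. Split the integral in \eqref{xi} at $k=h^{-\kappa}$ and take $n$ large. This shows that every image $q$ satisfies $\|q\|_{L^\infty}\preceq1$. By the Gagliardo-Nirenberg inequality,
\[
\|\partial^nq\|_{L^2}^2\le2I_n(q)+O\big((1+\|q\|_{L^\infty})^n\|q\|_{H^{n-1}}^2\big).
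\]
Induction gives $\|q\|_{H^n}\preceq h^{-C}$, and interpolation gives $q=\cO(1)$.
\end{proof}

\begin{lemma}\label{lem:speed}
Fix $\kappa>0$, and let $1\le T\le1/h$ and $R\ge h^{-\kappa}T$. If two tame functions $q_0,\bar q_0$ agree on $[-R,R]$, then $\Phi_tq_0-\Phi_t\bar q_0=\cO(h^m)$ on $[-2,2]\times[0,T]$ for every $m$.
\end{lemma}

\begin{proof}
By introducing the function equal to $q_0$ for $x\le0$ and to $\bar q_0$ for $x\ge0$, we may assume that the data agree on a half-line. Suppose that they agree for $x\le R$. In the other case one reflects the weight below and changes the sign of $\nu$.

Put $\nu=-h^{m+1}$ and choose $n$ with $(m+1)/(n-1)\le\kappa/2$. Let $q,\bar q$ be the solutions of $q_t=N_1(q)+\nu N_n(q)$ with the given data. Since the flows commute, $q(t)$ is obtained from $\Phi_tq_0$ by following the $n$-th flow for the time $\nu t$. Lemma \ref{lem:tame} gives $q(t)-\Phi_tq_0=\cO(h^m)$, and the same holds for $\bar q$. It remains to estimate $r=q-\bar q$, which solves
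\[
r_t=-r_{xxx}+3((q+\bar q)r)_x+\nu\Big((-1)^n\partial^{2n+1}r+\sum_{j\le2n-1}a_j\partial^jr\Big)
\]
with Schwartz coefficients $a_j=\cO(1)$.

Fix a smooth function $0<\ell\le1$ equal to $1$ for $x\ge-1$ and to $x^{-2}$ for $x\le-2$. Define $\varrho$ by $\varrho(0)=1$ and $\varrho'/\varrho=-\ell(x+X)$. Take $X\ge3$ so large that $q$, $\bar q$, $a_j$ and their first $2n$ derivatives are bounded by $\ell(x+X)$ for $x\le-X$, $t\le T$. Put $\mathcal N_j=\int|\varrho'|(\partial^jr)^2dx$. Since $\nu\varrho'>0$ and $|\varrho^{(j)}|\lesssim|\varrho'|$ for $j\ge1$, integration by parts gives
\[
\frac{d}{dt}\int\varrho r^2dx\le-(2n+1)|\nu|\mathcal N_n+C_h\Big(\mathcal N_0+\mathcal N_1+|\nu|\sum_{j<n}\mathcal N_j\Big),\qquad C_h\preceq1.
\]
The weight $|\varrho'|$ is comparable to a constant on each unit interval. By interpolation, the right side is therefore $\preceq|\nu|^{-1/(n-1)}\mathcal N_0\le h^{-\kappa/2}\int\varrho r^2dx$. Thus
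\[
\int\varrho r^2dx\preceq h^{-2C}\exp(-R+h^{-3\kappa/4}T),
\]
which is smaller than any power of $h$.
\end{proof}

\section{A Comparison Principle for the KdV Equation}\label{sec3}

Let $q$ solve the KdV equation on $\R\times[0,T]$, with all its derivatives bounded. The linearized operator is
\[
\mathcal Lr=r_t+r_{xxx}-6(qr)_x .
\]
For $\alpha>0$ let $\mathcal C_\alpha$ be the space of functions $r$ with $e^{\alpha x}r\in H^\infty(\R\times[0,T])$. Conjugation by $e^{\alpha x}$ turns $-\partial^3$ into $-\partial^3+3\alpha\partial^2+\cdots$. Hence the Cauchy problem for $\mathcal L$ is well posed in $L^2(e^{2\alpha x}dx)$ and in $\mathcal C_\alpha$; see \cite{kato}.

\begin{theorem}\label{thm:pos}
If $r\in\mathcal C_\alpha$, $\mathcal Lr\ge0$ and $r(\cdot,0)\ge0$, then $\int_x^\infty r(y,t)\,dy\ge0$ on $\R\times[0,T]$.
\end{theorem}

\begin{proof}
Let $\chi_n(t)$ vanish near $t=0$ and increase to $1$ on $[0,1/n]$. The solution with zero data and the nonnegative source $\chi_n'r(\cdot,0)+\chi_n\mathcal Lr$ converges to $r$ in $L^2(e^{2\alpha x}dx)$ for each $t>0$. We may therefore assume that $r$ and $F=\mathcal Lr$ vanish near $t=0$. We construct a positivity preserving operator $\mathcal H$ such that
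\begin{equation}\label{square}
\int_x^\infty r(y,t)\,dy=48\,(\mathcal H^2F)(x,t).
\end{equation}

\emph{Definition of $\mathcal H$.} The skew-symmetric operator $B=-4\partial^3+6q\partial+3q_x$ satisfies Lax's equation $L_t=[B,L]$. For $F\in\mathcal C_\alpha$ vanishing near $t=0$, let $\Pi=\Pi_F(x,y,t)$ solve
\begin{equation}\label{Pi}
\Pi_t=(B_x+B_y)\Pi+F\,\delta_0(x-y),\qquad\Pi|_{t=0}=0,
\end{equation}
where $\delta_0$ is the Dirac mass and the subscript of $B$ indicates the variable in which it acts. With $X=(x+y)/2$, $Y=x-y$ and $q^\pm=q(X\pm Y/2,t)$,
\[
B_x+B_y=-\partial_X^3-12\partial_X\partial_Y^2+3(q^++q^-)\partial_X+6(q^+-q^-)\partial_Y+3(q^++q^-)_X .
\]
After conjugation by $e^{\alpha X}$ this is the sum of a skew operator with constant coefficients, the elliptic operator $3\alpha\partial_X^2+12\alpha\partial_Y^2$, and terms of order at most one. The weighted source belongs to $H^{-1}(\R^2)$. So \eqref{Pi} has a unique solution with $e^{\alpha X}\Pi\in C_tL^2\cap L^2_tH^1$. It is even in $Y$ and vanishes near $t=0$.

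All derivatives of $e^{\alpha X}\Pi$ in $X$ and $t$ belong to the same space, by the same estimate. For $Y>0$ the equation can be solved for $\partial_Y^2(e^{\alpha X}\Pi)$, because $\partial_X-\alpha$ is invertible. By induction, $e^{\alpha X}\Pi$ belongs to $H^\infty$ on $\{Y>0\}\times[0,T]$. In particular $\Pi$ is continuous, and
\[
\mathcal HF:=\Pi_F|_{Y=0}
\]
belongs to $\mathcal C_\alpha$ and vanishes near $t=0$. The coefficient of $\delta_0(Y)$ in \eqref{Pi} gives
\begin{equation}\label{jump}
24\,\partial_X\partial_Y\Pi_F|_{Y=0^+}=F.
\end{equation}

\emph{Positivity.} Given $\varphi\in C_c^\infty(\R)$, solve $\psi_s=B\psi$ backward from $\psi(t)=\varphi$, with $e^{-\alpha x/2}\psi\in H^\infty$. Then
\[
\iint\Pi_F(x,y,t)\varphi(x)\varphi(y)\,dx\,dy=\int_0^t\!\!\int F\psi^2\,dx\,ds .
\]
Letting $\varphi$ tend to a point mass, we see that $F\ge0$ implies $\mathcal HF\ge0$.

\emph{Proof of \eqref{square}.} By Lax's equation, the operator
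\[
D=L_x-L_y=-2\partial_X\partial_Y+q^+-q^-
\]
commutes with $\partial_t-B_x-B_y$. Condition \eqref{jump} says that $D\Pi_F=-F/12$ at $Y=0^+$. Let $\Pi=\Pi_{\mathcal HF}$. The function $12D\Pi+\Pi_F$ solves the homogeneous equation in $Y>0$, and vanishes at $Y=0$ and at $t=0$. It is zero by the weighted energy estimate. Applying $D$ once more gives $D^2\Pi=F/144$ at $Y=0^+$.

On the other hand, the function $\zeta=\Pi|_{Y=0}=\mathcal H^2F$ satisfies, at $Y=0^+$,
\[
D^2\Pi=4\partial_X^2\Pi_{YY}-2(q_X\zeta)_X,\qquad
12\partial_X\Pi_{YY}=-\zeta_t-\zeta_{XXX}+6q\zeta_X+6q_X\zeta .
\]
Therefore $D^2\Pi=-\frac13\mathcal L\zeta_X$. Thus $\mathcal L(-48\zeta_X)=F$, and \eqref{square} follows by uniqueness.
\end{proof}

\begin{corollary}
The implication \eqref{order} holds for all Schwartz solutions of the KdV equation.
\end{corollary}

\begin{proof}
If $\bar q_0-q_0$ has compact support, apply the theorem to $\partial_s\Phi_t(q_0+s(\bar q_0-q_0))$ and integrate over $0\le s\le1$. The general case follows by continuity of the flow on $\mathcal S$.
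\end{proof}

In the rest of this section $\kappa>0$ is fixed, $1\le T\le1/h$ and $R=h^{-\kappa}T$.

\begin{lemma}\label{lem:barrier}
Let $q_0$ be tame and $q(t)=\Phi_tq_0$. Let $r\in\mathcal C_\alpha$ solve $\mathcal Lr=0$ with data $r_0$. If $q_0$ and $r_0$ are supported in $[-2R,2R]$, then
\[
\Big|\int_x^\infty r(y,t)\,dy\Big|\preceq R\|r_0\|_{L^\infty}\qquad\text{for }|x|\le2,\ 0\le t\le T.
\]
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}\int e^xq^2dx=\int e^x(-3q_x^2+q^2-4q^3)\,dx\le(1+4\|q\|_{L^\infty})\int e^xq^2dx .
\]
By Lemma \ref{lem:tame}, $\int e^xq^2dx\le e^{3R}$ on $[0,T]$. By interpolation, all derivatives of $q$ decay exponentially on the right, and $|q_x|\le e^{-cx}$ for $x\ge4R$, with an absolute constant $c>0$.

Let $\vartheta(x)=\vartheta_0(x/R)$, where $\vartheta_0$ is smooth, positive and nonincreasing, equals $1$ for $x\le4$, and equals $e^{-x}$ for $x\ge5$. Consider the following modification of the Galilean solution $1+6tq_x$:
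\[
\bar r=e^{t/T}\vartheta+6T(e^{t/T}-1)q_x .
\]
Since $\mathcal Lq_x=0$,
\[
e^{-t/T}\mathcal L\bar r=\vartheta/T+\vartheta'''-6q\vartheta'+6(1-\vartheta)q_x .
\]
The last three terms are $\preceq\vartheta/R$ in absolute value, so $\mathcal L\bar r\ge0$. Both $r$ and $\bar r$ belong to $\mathcal C_\alpha$ for all small $\alpha$. Theorem \ref{thm:pos}, applied to $\|r_0\|_{L^\infty}\bar r\pm r$, bounds $|\int_x^\infty r|$ by $\|r_0\|_{L^\infty}\int_x^\infty\bar r$. Finally $\int_x^\infty\bar r\lesssim R+T|q(x,t)|\preceq R$.
\end{proof}

The normal form in the next section moves the spatial variable. Our stability estimate must therefore allow a slowly varying translation of the data.

\begin{proposition}\label{prop:lip}
Let $q_0,\bar q_0$ be tame and $d\ge h^4$. Suppose that on $[-2R,2R]$
\[
\bar q_0(x)=q_0(x+\sigma(x))+e(x),\qquad e=\cO(d),\quad\sigma'=\cO(d),\quad\sigma(0)=0 .
\]
Then $|\Phi_t\bar q_0(0)-\Phi_tq_0(0)|\preceq Rd$ for $0\le t\le T$.
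\end{proposition}

\begin{proof}
By Lemma \ref{lem:tame} we may assume that $Rd\le1$. Multiply $q_0$, $\sigma$ and $e$ by a cutoff at scale $R$, equal to $1$ on $[-R,R]$ and supported in $[-2R,2R]$, and redefine $\bar q_0$ by the same formula. The hypotheses now hold on $\R$, and the data are unchanged on $[-R/2,R/2]$. By Lemma \ref{lem:speed} it suffices to treat the new data.

For $0\le s\le1$ put $q^s_0(x)=q_0(x+s\sigma(x))+se(x)$ and $q=\Phi_tq_0^s$. The function $r=\partial_sq$ solves $\mathcal Lr=0$. Let $\mathcal R=-\partial^3+4q\partial+2q_x$ be the second Hamiltonian operator of the KdV equation \cite{magri}. It satisfies the identity
\[
\mathcal L\mathcal R=\mathcal R(\partial_t+\partial^3-6q\partial).
\]
With $\sigma_s=\sigma/(1+s\sigma')$ we have $\sigma_s=\cO(1)$ and $\sigma_s'=\cO(d)$. Hence
\[
r(\cdot,0)=\sigma_s\,\partial q_0^s+e-s\sigma_se'=\tfrac12\mathcal R\sigma_s+\cO(d).
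\]
It follows that $r=\frac12\mathcal Rz+r_1$, where $z=-\int_x^\infty r_2$, and $r_1,r_2$ solve the linearized equation with data $\cO(d)$ supported in $[-2R,2R]$. Here $r_2(\cdot,0)=\sigma_s'$.

By Lemma \ref{lem:barrier} and integration by parts, $|\langle r(t),\varphi\rangle|\preceq Rd\|\varphi\|_{C^3}$ for $\varphi\in C_c^\infty(-2,2)$. Integration in $s$ gives the same bound for $\Phi_t\bar q_0-\Phi_tq_0$. This function is $\cO(1)$, so interpolation completes the proof.
\end{proof}

\begin{corollary}\label{cor:forced}
Let $T=1+t_1\le1/h$. Suppose that $p=\cO(1)$ and $p_t=N_1(p)+\cO(h^2)$ on $\R\times[0,t_1]$. Suppose also that $p(x,0)=q_0(x+\sigma(x))+\cO(d)$, where $q_0$ is tame, $d\ge h^4$, $\sigma'=\cO(d)$ and $\sigma(x_0)=0$. Then
\[
|p(x_0,t_1)-\Phi_{t_1}q_0(x_0)|\preceq Td+T^2h^2 .
\]
\end{corollary}

\begin{proof}
We may take $x_0=0$ and $t_1\ge h^2$. Divide $[0,t_1]$ into equal steps of length $\Delta\in[h^2/2,h^2]$. Let $p_n$ be $p(\cdot,n\Delta)$ multiplied by a cutoff at scale $R$ equal to $1$ on $[-3R,3R]$. These functions are tame. On $[-2R,2R]$, both $p_{n+1}$ and $\Phi_\Delta p_n$ equal $p_n+\Delta N_1(p_n)+\cO(h^4)$. Proposition \ref{prop:lip} gives
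\[
|\Phi_{t_1-(n+1)\Delta}\,p_{n+1}(0)-\Phi_{t_1-n\Delta}\,p_n(0)|\preceq Rh^4,\qquad
|\Phi_{t_1}p_0(0)-\Phi_{t_1}q_0(0)|\preceq Rd .
\]
Summing over $n$ gives the bound $Rd+RTh^2$. The claim follows because $\kappa$ is arbitrary.
\end{proof}

\section{Estimates for the Residual Term}\label{sec4}

We make the following assumptions on the kernel.
\begin{enumerate}
\item[(K1)] $\beta$ is real and even, $\int\beta\,dX=1$ and $\int X^2\beta\,dX=2$.
\item[(K2)] $\widehat\beta(\eta)\ge c(1+|\eta|)^{-2}$ with $c>0$, and $|\widehat\beta^{(j)}(\eta)|\le C_j(1+|\eta|)^{-2-j}$ for all $j$. Moreover, $\eta^2\widehat\beta(\eta)$ extends to a bounded analytic function in a strip around the real axis.
\item[(K3)] The frequency $\omega(\eta)=\eta\widehat\beta(\eta)^{1/2}$ satisfies $|\omega'(\eta)|<1$ for $\eta\ne0$.
\end{enumerate}
Condition (K1) is the normalization of \cite{eee}, and (K3) says that long waves are the fastest ones. All three hold for the IB kernel, and for every normalized finite positive combination of exponential kernels.

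Let $\cM^{-l}$ be the class of Fourier multipliers with symbol $\mu(\sqrt h\xi)$, where $\mu$ is real and even and $|\mu^{(j)}(\eta)|\le C_j(1+|\eta|)^{-l-j}$. Operators in $\cM^0$ are bounded, uniformly in $h$, on $L^s$ for $1<s<\infty$ and from $W^{1,\infty}$ to $L^\infty$. In particular they preserve the classes $\cO(d)$. Let $K\in\cM^{-1}$ have the symbol
\[
\widehat\beta(\eta)^{1/2}=1-\tfrac12\eta^2+b_4\eta^4+\cdots,\qquad\eta=\sqrt h\xi .
\]
For the IB equation $b_4=3/8$.

We pass to the variables
\begin{equation}\label{scale}
\epsilon u=-3hU,\qquad\epsilon w=-3hW,\qquad x'=\frac{\sqrt h}{\delta}(x-t),\qquad t'=\frac{h^{3/2}}{2\delta}\,t,
\end{equation}
and drop the primes. With $\mathcal Q=(1-\frac54h\partial^2)^{-1}$, the CH equation becomes
\begin{equation}\label{sch}
W_t=\partial F(W),\qquad F(W)=\mathcal Q\big[-W_{xx}+3W^2-\tfrac92h(WW_{xx}+\tfrac12W_x^2)\big].
\end{equation}
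Equation \eqref{nw} becomes $(\frac h2\partial_t-\partial)^2U=K^2\partial^2(U-3hU^2)$. It is solved by $U=p+v$, where the right-going part $p$ and the left-going part $v$ satisfy
\begin{equation}\label{sys}
p_t=\tfrac2h(1-K)p_x+3K\partial U^2,\qquad v_t=\tfrac2h(1+K)v_x-3K\partial U^2 .
\end{equation}
The second equation reads $hv_t=J_x$, where
\[
J=2(1+K)v-3hKU^2 .
\]
Differentiating $J$ in time gives
\begin{equation}\label{J}
J_t=\big(\tfrac4h+\mathcal B\big)J_x+G,\qquad\mathcal Bf=\tfrac2h(K-1)f-6K(Uf),\qquad G=-6hK(Up_t).
\end{equation}

As in \cite{eee} we prescribe $U=W=q_0$ and $U_t=W_t$ at $t=0$. In this section and the next, $q_0$ is tame. The initial conditions amount to $p+v=q_0$ and $K(p-v)=q_0-\frac h2F(q_0)$. Expanding $K^{-1}$, we find
\begin{equation}\label{init}
v(\cdot,0)=\tfrac34hq_0^2+\cO(h^2),\qquad J(\cdot,0)=\cO(h^2).
\end{equation}
To treat both equations together, we set $p=W$ and $v=J=0$ in the case of \eqref{sch}.

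Fix $\gamma_1\in(0,1)$. For the rest of this section assume that
\begin{equation}\label{H}
p=\cO(1),\quad v=\cO(h)\quad\text{on }\R\times[0,t_*],\qquad t_*\le h^{-1+\gamma_1}.
\end{equation}
For \eqref{sys} we then have $J=\cO(h)$ and $v=\frac34hp^2+\frac14J+\cO(h^2)$. In both cases, Taylor expansion of the multipliers gives
\begin{equation}\label{expand}
p_t=N_1(p)+hP(p)+\tfrac32(pJ)_x+\cO(h^2),\qquad J_t=\tfrac4hJ_x+\cO(h),
\end{equation}
where $P(p)=a_1\partial^5p+a_2pp_{xxx}+a_3p_xp_{xx}+a_4p^2p_x$. The coefficients $(a_1,a_2,a_3,a_4)$ are $(-2b_4,3,9,\frac{27}2)$ for \eqref{sys} and $(-\frac54,3,\frac{27}2,0)$ for \eqref{sch}.

The residual in \eqref{expand} is of size $h$, whereas Corollary \ref{cor:forced} requires $h^2$. We gain the missing factor by Kodama's transformation, with its nonlocal term written as a change of coordinates.

\begin{proposition}\label{prop:res}
Under assumption \eqref{H}, $\|p(t)-\Phi_tq_0\|_{L^\infty}\preceq h(1+t)$ for $0\le t\le t_*$.
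\end{proposition}

\begin{proof}
By translation invariance it suffices to estimate the difference at $x=0$. The equations are in conservation form. Hence there are potentials $\phi,\psi$, vanishing at $(0,0)$, with
\[
\phi_x=p,\quad\phi_t=-p_{xx}+3p^2+\cO(h),\qquad\psi_x=hv,\quad\psi_t=J .
\]
With constants $c_1,c_2,c_3$ to be chosen, define
\begin{equation}\label{kod}
\tilde x=x-hc_3\phi+\tfrac32\psi,\qquad
\tilde p(\tilde x,t)=\big(p+h(c_1p^2+c_2p_{xx})-\tfrac38hpJ\big)(x,t).
\end{equation}
Since $\partial\tilde x/\partial x=1+\cO(h)$, this is a global change of variables, and it preserves the classes $\cO(d)$. The new space and time derivatives are
\[
\big(1+hc_3p+\cO(h^2)\big)\partial\qquad\text{and}\qquad
\partial_t+\big(hc_3(3p^2-p_{xx})-\tfrac32J+\cO(h^2)\big)\partial .
\]
When we substitute \eqref{expand}, the terms containing $J$ cancel up to $\cO(h^2)$, and we obtain
\begin{align*}
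\tilde p_t-N_1(\tilde p)=h\big[&P(p)+6c_1(p_xp_{xx}-p^2p_x)+12c_2p_xp_{xx}\\
&+3c_3(pp_{xxx}+p_xp_{xx}-p^2p_x)\big]+\cO(h^2).
\end{align*}
The bracket equals $a_1N_2(p)$ if
\begin{equation}\label{c}
3c_3=-10a_1-a_2,\quad6c_1=a_2+a_4-20a_1,\quad12c_2=-20a_1-a_3-6c_1-3c_3 .
\end{equation}
With this choice, $\tilde p_t=N_1(\tilde p)+ha_1N_2(\tilde p)+\cO(h^2)$.

We remove $N_2$ by a finite Lie series. Let $\mathcal X_j$ be the derivation on differential polynomials that commutes with $\partial$ and satisfies $\mathcal X_jq=N_j(q)$. Then $[\mathcal X_1,\mathcal X_2]=0$. Choose $n_0\ge2/\gamma_1$ and put
\[
\Psi_s(q)=\sum_{n=0}^{n_0}\frac{s^n}{n!}\mathcal X_2^nq .
\]
The formal exponential of a derivation is multiplicative. Therefore, modulo $s^{n_0}$, we have $\mathcal X_1\Psi_s=N_1(\Psi_s)$ and $\partial_s\Psi_s=\mathcal X_2\Psi_s$. Let $\check p=\Psi_s(\tilde p)$ with $s=-ha_1t$. Since $|s|\lesssim h^{\gamma_1}$,
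\begin{equation}\label{check}
\check p_t=N_1(\check p)+\cO(h^2),\qquad\check p=\tilde p-ha_1tN_2(\tilde p)+\cO(h^2t^2).
\end{equation}

At $t=0$ we have $\check p(x,0)=q_0(x+\sigma(x))+\cO(h)$, with $\sigma(0)=0$ and $\sigma'=\cO(h)$. Corollary \ref{cor:forced} gives $|\check p(0,t)-\Phi_tq_0(0)|\preceq h(1+t)$. Finally $|\tilde x(0,t)|\preceq ht$, so \eqref{kod} and \eqref{check} give $|p(0,t)-\check p(0,t)|\preceq h(1+t)$.
\end{proof}

\section{Uniform Estimates for the Nonlocal and Camassa-Holm Equations}\label{sec5}

We now prove the two estimates needed to verify \eqref{H}. The first propagates regularity for times of order $1/h$.

\begin{proposition}\label{prop:energy}
There is an absolute constant $j_0$ with the following property. Suppose that an $H^\infty$ solution of \eqref{sys} or \eqref{sch} satisfies
\begin{equation}\label{boot}
\|p\|_{W^{j_0,\infty}}\le1,\qquad\|v\|_{W^{j_0,\infty}}\le h
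\end{equation}
on $[0,t_*]$, where $t_*\le1/h$. Then, for every $M\ge10$ and $h\le h_0(M)$, the norm $X(t)=\|(p,v)(t)\|_{H^M}$ satisfies $X(t)\le C_MX(0)$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $M$. The $L^2$ norm is $\lesssim X(0)$, because \eqref{sys} conserves $\int(p^2+v^2-hU^3)\,dx$ and \eqref{sch} conserves $\int(p^2+\frac54hp_x^2)\,dx$. Put $y=\partial^Mp$ and $z=\partial^Mv$. By interpolation and Gronwall's inequality, it suffices to find an energy
\begin{equation}\label{goal}
E=\tfrac12\|y\|_{L^2}^2+\tfrac12\|z\|_{L^2}^2+O\big(\|p\|_{H^{M-1}}^2+hX^2\big)
\quad\text{with}\quad\frac{dE}{dt}=O(hX^2).
\end{equation}

\emph{Step 1. Two tools.} Let $Z_1,Z_2$ be nonempty products of derivatives of $p$ and $v$. Suppose that together they contain at most $2M+3$ derivatives, and that any two factors carry at most $2M$. Then
\begin{equation}\label{moser}
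|\langle Z_1,AZ_2\rangle|\lesssim X^2\qquad\text{for }A\in\cM^0 .
\end{equation}
To see this, integrate by parts until no factor has more than $M$ derivatives; the hypothesis is preserved. By the Gagliardo-Nirenberg inequality and \eqref{boot}, a factor with $j$ derivatives has $L^{2/\theta}$ norm $\lesssim X^\theta$ for $(j-3)_+/(M-3)\le\theta\le1$. The hypothesis allows us to choose these exponents with sum $2$, and we apply H\"older's inequality. If all factors of one $Z_i$ have $\theta=0$, we place $A$ on it and use the bound from $W^{1,\infty}$ to $L^\infty$.

By a \emph{coefficient} $a$ we mean a polynomial in $p$, $v$ and their first five derivatives. By \eqref{boot} and the equations, $a$ and $a_t$ are bounded with $j_0-10$ derivatives. The symbols of $\cM^0$ are classical symbols of order zero, uniformly in $h$. If $j_0$ is large enough, the usual commutator expansion therefore gives, for $A\in\cM^{-l}$ and $1\le m\le3$,
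\begin{equation}\label{comm}
A\partial^m(af)=\sum_{i<m}(\partial^ia)A_i\partial^{m-i}f+O_{L^2}(\|f\|_{L^2}),\qquad A_0=A,\quad A_i\in\cM^{-l}.
\end{equation}
For $f\in\{y,z\}$, skew-symmetry then yields, with some $A'\in\cM^{-l}$,
\begin{equation}\label{skew}
\langle aA\partial f,f\rangle=O(X^2),\qquad
\langle aA\partial^3f,f\rangle=\langle a_xA'\partial^2f,f\rangle+O(X^2).
\end{equation}

\emph{Step 2. Gaining a factor $h$.} System \eqref{sys} has the form
\begin{align*}
p_t&=N_1(p)+\partial(6pv+3v^2)+h(A'\partial^5p+A''\partial^3U^2),\\
v_t&=\tfrac4hv_x+v_{xxx}-3\partial U^2-h(A'\partial^5v+A''\partial^3U^2),
\end{align*}
with $A',A''\in\cM^{-2}$. Equation \eqref{sch} has the form
\[
p_t=N_1(p)+h\mathcal Q\partial\big[\tfrac54\partial N_1(p)-\tfrac92(pp_{xx}+\tfrac12p_x^2)\big].
\]
Start with $I_M(p)+\frac12\|z\|_{L^2}^2$, which has the form required in \eqref{goal}. Its time derivative has no quadratic terms. The terms without a factor $h$ occur only for \eqref{sys}, and they are
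\[
\langle\nabla I_M(p),\partial(6pv+3v^2)\rangle-3\langle\partial^Mv,\partial^{M+1}(p+v)^2\rangle .
\]
The part cubic in $v$ is $O(\|v_x\|_{L^\infty}X^2)=O(hX^2)$. Both $pN_M(p)$ and $v\,\partial^{2M+1}v$ are total derivatives. Hence the rest is a sum of terms $\langle F_i(p),\partial G_i(v)\rangle$, with differential polynomials $F_i,G_i$. Set
\[
E_1=I_M(p)+\tfrac12\|z\|_{L^2}^2-\tfrac h4\sum_i\langle F_i(p),G_i(v)\rangle .
\]
The cubic terms of the sum contain $2M$ derivatives and the others at most $2M-2$, so the correction is $O(hX^2)$. The transport term $\frac4hv_x$ in its time derivative cancels the unwanted terms. The remaining part of \eqref{sys} consists of linear terms $A\partial^3$, with $A\in\cM^{-2}$, and of $\pm3K\partial U^2$.

It follows that, up to $O(hX^2)$, the derivative of $E_1$ is $h$ times a sum of terms of two kinds:
\begin{enumerate}
\item[(a)] cubic terms $\int(A\partial^if_1)(\partial^jf_2)(\partial^lf_3)\,dx$, where $f_1,f_2,f_3\in\{p,v\}$, $A\in\cM^{-2}$, $i\ge3$ and $i+j+l=2M+3$;
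\item[(b)] terms $\langle Z_1,A\partial Z_2\rangle$ of higher degree, where $A\in\cM^{-1}$ and $Z_1Z_2$ contains at most $2M$ derivatives.
\end{enumerate}

\emph{Step 3. The principal terms.} In (b) we may assume that $Z_1Z_2$ contains exactly $2M$ derivatives and, by skew-symmetry, that $Z_1$ contains at least one. After expanding $\partial Z_2$, a term not covered by \eqref{moser} has all its derivatives on one factor of $Z_1$ and one factor of $Z_2$. By integration by parts, \eqref{moser} and \eqref{comm}, it equals $\langle aA\partial f,g\rangle+O(X^2)$ with $f,g\in\{y,z\}$.

In (a) we first integrate by parts until $i,j,l\le M+3$, keeping $i\ge3$. If $j,l\ge3$, then \eqref{moser} applies. Otherwise further integrations by parts leave, up to $O(X^2)$, terms
\[
\langle(\partial^{3-m}a)A\partial^mf,g\rangle,\qquad a\in\{p,v\},\quad f,g\in\{y,z\},\quad1\le m\le3 .
\]
By \eqref{comm}, a mixed term can always be written with $f=y$ and $g=z$.

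The mixed terms with $m=3$ cancel. Indeed, they are found from the cubic part of $dE_1/dt$ by treating $a$ as a constant. The quadratic part of $E_1$ contributes $-12\langle aK\partial y,z\rangle$. The mixed cubic part of $E_1$ reduces to $ch\langle ay,z\rangle$ for a number $c$, and by \eqref{sys} it contributes $-4c\langle aK\partial y,z\rangle$. The sum must have the form $h\langle aA\partial^3y,z\rangle$. Since the symbol of $K$ equals $1$ at the origin, this forces $12+4c=0$.

In view of \eqref{skew}, we are left with terms
\begin{align}
&h\langle a_xA\partial^2f,f\rangle,&&A\in\cM^{-2},\quad f\in\{y,z\},\label{diag}\\
&h\langle aA\partial^my,z\rangle,&&A\in\cM^{-m},\quad m=1,2.\label{cross}
\end{align}

\emph{Step 4. The last corrections.} For \eqref{sys}, up to errors $O_{L^2}(X)$,
\[
y_t=\tfrac2h(1-K)y_x+6K\partial(U(y+z)),\qquad z_t=\tfrac2h(1+K)z_x-6K\partial(U(y+z)).
\]
To remove \eqref{diag}, where $A$ has symbol $\mu$, add $h\langle a\tilde Af,f\rangle$ to the energy. Here $\tilde A$ has the symbol
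\begin{equation}\label{div}
-\frac{\eta^2\mu(\eta)}{2(1\mp\omega'(\eta))},
\end{equation}
with the upper sign for $f=y$. We have $1-\omega'=\frac32\eta^2+\cdots$ near $0$ and $\omega'\to0$ at infinity. So (K3) gives $\tilde A\in\cM^0$. The commutator of $\frac2h(1\mp K)\partial$ with $a$ equals
\[
\tfrac2ha_x(1\mp\omega')+a_{xx}A'\partial
\]
up to a uniformly bounded operator, where $A'\in\cM^0$ and $\omega'$ stands for the corresponding multiplier. The first term cancels \eqref{diag}, and the second is covered by \eqref{skew}. By \eqref{comm} and \eqref{skew}, the nonlinear terms produce only \eqref{cross} with $m=1$ and errors $O(hX^2)$. The term containing $a_t$ is also $O(hX^2)$.

To remove \eqref{cross}, first for $m=2$ and then for $m=1$, add
\[
\tfrac14h^2\langle aAK^{-1}\partial^{m-1}y,z\rangle .
\]
By (K2), $AK^{-1}\in\cM^{1-m}$. Thus $AK^{-1}\partial^{m-1}$ and $K\partial$ both have norm $O(h^{-1/2})$ on $L^2$. The correction is therefore $O(hX^2)$, and so are the contributions of $a_t$ and of the nonlinear terms to its derivative. By \eqref{comm}, the linear terms contribute $-h\langle aA\partial^my,z\rangle+O(hX^2)$ and, if $m=2$, further terms \eqref{cross} with $m=1$. This proves \eqref{goal} for \eqref{sys}.

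For \eqref{sch} only \eqref{diag} with $f=y$ occurs. Since $pp_{xx}+\frac12p_x^2=\frac12(p^2)_{xx}-\frac12p_x^2$ and $h\mathcal Q\partial^2\in\cM^0$, we have
\[
y_t=-\mathcal Q\partial^3y+A'\partial(py)+O_{L^2}(X),\qquad A'\in\cM^0 .
\]
The correction \eqref{div} applies with $\omega(\eta)=\eta-\frac12\eta^3/(1+\frac54\eta^2)$, for which $1-\omega'$ is comparable to $\eta^2/(1+\eta^2)$.
\end{proof}

The second estimate concerns the left-going wave. When the data do not decay, this wave is generated everywhere and never leaves the right-going one. We estimate separately its mean and its derivative in a window that travels with it.

\begin{lemma}\label{lem:left}
If a solution of \eqref{sys} satisfies \eqref{init} and \eqref{H}, then $J=\cO(h^{1+\gamma_1/2})$ on $\R\times[0,t_*]$.
\end{lemma}

\begin{proof}
The equations show that $p_t$, $v_t$ and $p_{tt}$ are $\cO(1)$. Put $\mathcal A=\partial_t-\partial(\frac4h+\mathcal B)$. By \eqref{J}, $\mathcal AJ_x=G_x$. We reduce this source by using twice the identity
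\begin{equation}\label{hom}
\mathcal A\big(\tfrac h4g\big)=-g_x+\tfrac h4\big(g_t-\partial\mathcal Bg\big).
\end{equation}
Let $j(p)$ be a differential polynomial with $\partial j(p)=-6pN_1(p)$, and let $j_1=\mathcal X_1j$. We have $p_t=N_1(p)+\cO(h)$, $p_{tt}=\mathcal X_1^2p+6(pv_t)_x+\cO(h)$ and $hv_t=J_x$. Therefore
\[
G=h\,\partial j(p)+\cO(h^2),\qquad G_t=h\,\partial j_1(p)-6p_tJ_x-36p(pJ_x)_x+\cO(h^2).
\]
Let $G'=\frac14h^2j_1(p)-\frac h4\mathcal BG$, so that $G'$ and $G'_t$ are $\cO(h^2)$. Set
\begin{equation}\label{zeta}
\zeta=J_x+\tfrac h4(G+G')=\partial\big(J+\tfrac14h^2j(p)\big)+\cO(h^3).
\end{equation}
Then $\zeta=\cO(h)$ and $\zeta(\cdot,0)=\cO(h^2)$. Applying \eqref{hom} to $G$ and $G'$, and expanding $K$, we obtain
\[
\zeta_t=\tfrac4h\zeta_x+\zeta_{xxx}-6(p\zeta)_x+h\Lambda\zeta+\cO(h^3),
\]
where $\Lambda$ is a differential operator of order at most five with coefficients $\cO(1)$.

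Let $\ell=h^{-1+\gamma_1/2}$. For any $x_0$ define
\[
\varrho=\frac1{\pi\ell}\sech\frac{x-x_0+4t/h}{\ell},\qquad
\mathcal N=\int\varrho\,\big(1-\tfrac32hp\big)\zeta^2dx .
\]
In $d\mathcal N/dt$, the transport term and $\varrho_t$ together give $6\int\varrho p_x\zeta^2$. This cancels the term $-6\int\varrho p_x\zeta^2$ coming from $-6(p\zeta)_x$. Every other quadratic term contains a factor $h$ or a derivative of $\varrho$. Hence
\[
\frac{d\mathcal N}{dt}\preceq\frac1\ell\sum_{i\le5}\int\varrho(\partial^i\zeta)^2dx+h^3\mathcal N^{1/2}\preceq\frac1\ell(\mathcal N+h^4),
\]
where the last step uses interpolation and $\zeta=\cO(h)$. Since $t_*/\ell\le h^{\gamma_1/2}$, we get $\mathcal N\preceq h^4$.

By \eqref{zeta}, the value of $J$ at the centre of the window differs from $\int\varrho J\,dx$ by an amount $\preceq\ell h^2$. By \eqref{J},
\[
\Big|\frac d{dt}\int\varrho J\,dx\Big|=\Big|\int\varrho\big(\zeta_{xx}-6p\zeta+h\,\partial j(p)+\cO(h^2)\big)dx\Big|\preceq\frac h\ell .
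\]
Since $x_0$ is arbitrary, $\|J\|_{L^\infty}\preceq\ell h^2+ht_*/\ell\preceq h^{1+\gamma_1/2}$. The bounds on the derivatives follow by interpolation.
\end{proof}

\section{Justification of the Camassa-Holm Approximation}\label{sec6}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
Let $\beta$ satisfy {\rm(K1)--(K3)}, let $0<\gamma<1$, and let $A_0,A_1,\dots$ be positive numbers. There is $\epsilon_0>0$ such that the following holds for all $0<\epsilon\le\epsilon_0$ and $\delta>0$. Suppose that
\begin{equation}\label{data}
\|\partial^jw_0\|_{L^\infty}\le A_j\big(\sqrt\epsilon/\delta\big)^j\qquad\text{for all }j\ge0 .
\end{equation}
Then the CH equation \eqref{ch} with $w(\cdot,0)=w_0$, and the nonlocal equation \eqref{nw} with
\[
u(\cdot,0)=w_0,\qquad u_t(\cdot,0)=w_t(\cdot,0),
\]
have unique solutions with bounded derivatives of all orders on $\R\times[0,\delta\epsilon^{-5/2+2\gamma}]$. On this time interval
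\[
\|u(t)-w(t)\|_{L^\infty}\le\epsilon^{-\gamma}\Big(\epsilon+\frac{\epsilon^{5/2}}{\delta}\,t\Big).
\]
In particular, this applies to any fixed $w_0\in C_b^\infty(\R)$ whenever $\delta^2\le\epsilon\le\epsilon_0$.
\end{theorem}

\begin{proof}
Put $\gamma_1=\gamma/10$, and define $h$ and $\lambda$ by $\epsilon=h\lambda^2$ and $\lambda=h^{\gamma_1}$. Then $\lambda\ge\epsilon^{\gamma_1}$. In the variables \eqref{scale}, the time interval of the theorem is contained in $[0,h^{-1+\gamma_1}]$, and the initial profile is
\[
q_0(x)=\lambda^2g(\lambda x),\qquad g(x)=-\tfrac13w_0(\delta x/\sqrt\epsilon),\qquad\|\partial^jg\|_{L^\infty}\le A_j .
\]

\emph{Tame data.} Assume first that $g$ is tame. Then $q_0$ is tame. By Lemma \ref{lem:tame} and the scaling invariance of the KdV equation, $\Phi_tq_0=\cO(\lambda^2)$ for all $t$.

Both \eqref{sys} and \eqref{sch} are locally well posed in $H^\infty$, and their solutions continue as long as the $W^{1,\infty}$ norm stays bounded. Indeed, for fixed $h$ they are transport equations with nonlocal terms of order zero. By \eqref{init}, the inequalities \eqref{boot} are strict at $t=0$. Suppose that they hold on $[0,t_*]$, with $t_*\le h^{-1+\gamma_1}$.

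Proposition \ref{prop:energy} gives $\|(p,v)\|_{H^M}\preceq h^{-C}$ for every $M$, with $C$ independent of $M$. By interpolation, \eqref{H} holds. Proposition \ref{prop:res} now gives $p=\cO(\lambda)$. For \eqref{sys}, Lemma \ref{lem:left} gives
\[
v=\tfrac34hp^2+\tfrac14J+\cO(h^2)=\cO(h^{1+\gamma_1/2}).
\]
For small $h$ these bounds improve \eqref{boot} by a factor two. By continuity, both solutions exist up to the time $h^{-1+\gamma_1}$, and
\begin{equation}\label{scaled}
\|U(t)-\Phi_tq_0\|_{L^\infty}+\|W(t)-\Phi_tq_0\|_{L^\infty}\preceq h(1+t).
\end{equation}

\emph{General data.} Here we use the variables $X=x/\delta$, $\tau=t/\delta$ and the unknowns $\mathsf u=\epsilon u$, $\mathsf w=\epsilon w$, where $x,t$ are the original coordinates. The equations contain no parameter:
\[
\mathsf u_{\tau\tau}=\beta*(\mathsf u+\mathsf u^2)_{XX},\qquad
\mathsf w_\tau+\tfrac35(1+\mathsf w)\mathsf w_X=(1-\tfrac54\partial_X^2)^{-1}\partial_X\,f(\mathsf w,\mathsf w_X),
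\]
where $f$ is a linear combination of $\mathsf w$, $\mathsf w^2$ and $\mathsf w_X^2$. By (K2), for a small fixed $\alpha>0$ the nonlocal operators are bounded on the Sobolev spaces with weight $\sech\alpha(X-X_0)$, uniformly in $X_0$.

The standard energy estimate therefore gives the following for $m\ge2$. If one solution is bounded in $W^{m+1,\infty}$ and another is bounded in $W^{1,\infty}$, then the weighted $H^m$ norm of their difference grows at most like $Ce^{C\tau}$. For the first equation the norm includes the time derivative. The constant depends only on $m$, $\beta$ and these bounds.

Let $w_0$ satisfy \eqref{data} and have compact support, of any size. For each $X_0$, multiply $w_0$ by a smooth cutoff at scale $h^{-10}$ equal to $1$ for $|X-X_0|\le h^{-10}$. The result is covered by the first part of the proof, uniformly in $X_0$ and $w_0$. Its solution tends to zero in $W^{3,\infty}$ as $h\to0$. Since $\tau\le2h^{-5/2}$, the true solution differs from it near $X_0$ by $O(\exp(-ch^{-10}))$ in $H^2$, as long as the true solution has $W^{1,\infty}$ norm at most $1$. As $X_0$ is arbitrary, this condition persists. Hence $\|U(t)-W(t)\|_{L^\infty}\preceq h(1+t)$, independently of the size of the support.

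Comparison with the zero solution also bounds all derivatives, independently of the support. For arbitrary $w_0$ we use cutoffs whose radii tend to infinity. The weighted estimate shows that the corresponding solutions converge locally, and it also gives uniqueness.

Returning to the original variables, we obtain
\[
\|u(t)-w(t)\|_{L^\infty}\preceq\lambda^{-2}h\big(1+h^{3/2}t/\delta\big)\le\lambda^{-7}\big(\epsilon+\epsilon^{5/2}t/\delta\big).
\]
Since $\lambda^{-7}\le\epsilon^{-7\gamma/10}$, the theorem follows.
\end{proof}

\begin{remark}
Let $\epsilon=\delta$ and let $w_0$ be fixed. A profile that is somewhere decreasing steepens in a time of order $1/\epsilon$, after which dispersion acts at the short scale $\epsilon^{1/2}$. For every $T$, the theorem gives a uniform error $O(\epsilon^{1/2-\gamma})$ on $[0,T/\epsilon]$. Thus the oscillations of $u$ and $w$ agree in phase as well as in amplitude. Neither solution develops a singularity before the time $\epsilon^{-3/2+2\gamma}$. More generally, every interval $[0,T/\epsilon]$ is covered when $\delta^2\le\epsilon\le\delta^\theta$ with a fixed $\theta>2/3$.
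\end{remark}

\begin{remark}
The result of \cite{eee} allows kernels of any order $r\ge2$, while (K2) corresponds to $r=2$. We used this to keep $|\omega|$ away from zero at high frequencies when removing \eqref{cross}. We make no claim for $r>2$.
\end{remark}

\section{The BBM and KdV Approximations, and Optimality}\label{sec7}

\subsection{The BBM and KdV Approximations}

The BBM equation is \eqref{ch} without the terms of order $\epsilon\delta^2$. The KdV equation is
\[
w_t+w_x+\epsilon ww_x+\tfrac12\delta^2w_{xxx}=0,
\]
and \eqref{scale} transforms it into $W_t=N_1(W)$.

For $q_0\in C_b^\infty$ we define the KdV solution as the limit of $\Phi_t(\chi(2^{-n}\cdot)q_0)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Lemma \ref{lem:speed}, with $2^{-n/10}$ in place of $h$, shows that this sequence converges locally with all derivatives, faster than any power of $2^{-n}$. It also shows that the limit does not depend on the cutoff or on its centre. For $q_0\in H^\infty$ the limit is the usual solution.

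\begin{theorem}
Under the hypotheses of Theorem \ref{thm:main}, its existence statement and error estimate remain true when $w$ is the solution of the BBM equation or of the KdV equation.
\end{theorem}

\begin{proof}
For the BBM equation we delete the last term of $F$ in \eqref{sch}. The coefficients in \eqref{expand} become $(-\frac54,\frac{15}2,\frac{45}2,0)$, and the proof is unchanged.

For the KdV equation, $F(q_0)=-q_0''+3q_0^2$, so \eqref{init} still holds. For tame data the claim is \eqref{scaled}. For general data we cut off around the point considered, as before. By the convergence rate just stated, this changes the KdV solution at that point by less than any power of $h$.
\end{proof}

\subsection{Optimality of the Error Estimate}

We finally show that, in the class \eqref{data}, the growth rate in \eqref{main} cannot be improved by any power of $\epsilon$.

\begin{theorem}
Let $\epsilon=\delta^2$ and $w_0=6\sech^2x$. Let $w$ solve the CH, BBM or KdV equation, and let $u$ be the corresponding solution of the IB equation. There is $c>0$ such that, for each $\gamma\in(0,\frac12)$ and all small $\epsilon$,
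\[
\|u(t)-w(t)\|_{L^\infty}\ge c\,\epsilon^2t\qquad\text{for }\epsilon^{-1-\gamma}\le t\le\epsilon^{-2+\gamma}.
\]
\end{theorem}

\begin{proof}
Use \eqref{scale} with $h=\epsilon$. Then $q_0$ is the profile $S=-2\sech^2x$ of the KdV soliton of speed $4$, and the scaled time satisfies $\frac12h^{-\gamma}\le t\le h^{-1+\gamma}$. The exponent $\gamma_1$ in the proof of Theorem \ref{thm:main} can be taken arbitrarily small. After rescaling, that proof therefore gives \eqref{H} for the present choice of $h$, with $\gamma$ in place of $\gamma_1$.

By \eqref{init} and \eqref{kod}, $\check p(\cdot,0)=S+hg+\cO(h^2)$, where
\[
g=c_1'S^2+c_2S''+c_3S'\int_0^xS .
\]
Here $c_1'=c_1-\frac34$ for the IB equation, and $c_1'=c_1$ for the three models. Corollary \ref{cor:forced} gives $\check p(t)=\Phi_t(S+hg)+\cO(h^2t^2)$.

We use the theorem of Pego and Weinstein \cite{pw}. For a perturbation of size $O(h)$ in $H^1$ and in exponentially weighted $H^1$, it provides $c_+=4+O(h)$ such that
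\[
\Phi_t(S+hg)=S(x-c_+t)+O(h)\quad\text{in }H^1,\text{ uniformly for }t\ge0 .
\]
It also gives local convergence, in the moving frame, to a soliton of speed $c_+$. By isospectrality, $-c_+/4$ is the eigenvalue of $-\partial^2+S+hg$ near $-1$. First order perturbation theory yields
\[
c_+=4-2h\int g\sech^2x\,dx+O(h^2)=4-\tfrac{64}{15}(2c_1'+c_2-c_3)h+O(h^2).
\]

It remains to undo the transformations for $|x-4t|\le2$. Proposition \ref{prop:res} gives $|\phi|\preceq1+ht^2$ there, and Lemma \ref{lem:left} gives $|\psi|\preceq h^{1+\gamma/2}t$. Hence $\tilde x-x=o(ht)$. Since $N_2(S)=16S'$, formula \eqref{check} gives
\[
p(x,t)=S(x-4t)-\mu\,ht\,S'(x-4t)+o(ht),\qquad\mu=-\tfrac{64}{15}(2c_1'+c_2-c_3)-16a_1 .
\]
The same expansion holds for $U=p+\cO(h)$. From \eqref{c} we obtain the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
&a_1&c_1'&c_2&c_3&\mu\\\hline
\text{IB}&-3/4&9/2&-5/2&3/2&-28/3\\
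\text{CH}&-5/4&14/3&-13/6&19/6&44/15\\
\text{BBM}&-5/4&65/12&-35/12&5/3&-20/3\\
\text{KdV}&0&0&0&0&0
\end{array}
\]
The value of $\mu$ for the IB equation differs from the other three, which proves the lower bound.
\end{proof}

By scaling, the profile $w_0=6\sech^2(\sqrt\epsilon\,x/\delta)$ attains the rate $\epsilon^{5/2}t/\delta$ for every $\delta$. We have not proved a lower bound for a profile independent of the parameters when $\delta^2\ll\epsilon$.

\end{document}
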